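\documentclass[12pt]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title{Ricci curvature, the $\mathcal I$ functional and compactness of K\"ahler metrics: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof, free of pluripotential theory, of the compactness theorem of Chen, Darvas and He. The proof also shows that, under an upper Ricci bound, the oscillation of a K\"ahler potential grows at most linearly with its $\mathcal I$ functional.
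\end{abstract}

\section{Introduction}

This note concerns a compactness theorem of Chen, Darvas and He \cite{CDH} for K\"ahler metrics in one cohomology class. Our aim is to derive it from the classical second order estimate and one integration by parts.

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold with $\dim_{\mathbb C}X=n$. We write
\[
\cH=\{\phi\in C^\infty(X,\mathbb R):\ \omega_\phi:=\omega+\ddb\phi>0\},
\qquad
\cI(\omega,\omega_\phi)=\int_X\phi\,(\omega^n-\omega_\phi^n)\ge 0 .
\]
Yau's estimates \cite{Yau} give compactness when $\Ric\omega_\phi$ is bounded with respect to the fixed metric $\omega$; see \cite[Lemma 1]{TW}. If the curvature is measured by $\omega_\phi$ itself, a further hypothesis is needed, as the pullbacks of the Fubini--Study metric by automorphisms of $\mathbb{CP}^n$ show. Chen and He \cite{CH} proved that a $C^0$ bound on $\phi$ suffices. In \cite{CDH} this was weakened to an energy bound, with applications to the Calabi flow and to the continuity path for constant scalar curvature metrics. We reprove that result.

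\begin{theorem}[Chen--Darvas--He; Theorem \ref{main} and Corollary \ref{cor} below]\label{intro}
Let $C>0$ and $\alpha\in(0,1)$. There are constants $D=D(X,\omega,C)$ and $D'=D'(X,\omega,C,\alpha)$ such that the following hold for every $\phi\in\cH$ with $\sup_X\phi=0$ and $\cI(\omega,\omega_\phi)\le C$.
\begin{itemize}
\item[(i)] If $\Ric\omega_\phi\le C\omega_\phi$, then $0<\omega_\phi\le D\omega$ and $\|\phi\|_{C^{1,\alpha}}\le D'$.
\item[(ii)] If $-C\omega_\phi\le\Ric\omega_\phi\le C\omega_\phi$, then $D^{-1}\omega\le\omega_\phi\le D\omega$ and $\|\phi\|_{C^{3,\alpha}}\le D'$.
\end{itemize}
\end{theorem}

The difficulty lies in the $C^0$ estimate. In \cite{CDH} one first bounds the entropy of $\omega_\phi^n$. One then applies in turn the compactness theorem of \cite{BBEGZ}, the vanishing of Lelong numbers for finite energy potentials \cite{GZ}, the uniform Skoda theorem \cite{Ze} and Ko\l odziej's estimate \cite{Ko}. The later method of Chen and Cheng \cite{CC} gives another route from an entropy bound, and for the $C^0$ estimate it needs only an upper bound on the scalar curvature \cite[Lemma 2.4]{LW}. That route solves an auxiliary Monge--Amp\`ere equation by Yau's theorem, uses the $\alpha$-invariant, and ends with an $L^\infty$ estimate for the Monge--Amp\`ere equation.

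We use none of these results, and we take the second order estimate first. With $M=\|\phi\|_{C^0}$ still unknown, it gives $\omega_\phi\le K\omega$ with $\log K\le A(1+M)$, where $A$ is under control. On the other hand, with no assumption on curvature, comparing $\phi$ with one explicit function gives
\begin{equation}\label{introlog}
M\le 1+\eps\log K+\eps^{-n}\int_X(-\phi)\,\omega_\phi^n
\end{equation}
for all small $\eps>0$. The choice $\eps=1/(2A)$ bounds $M$, and hence $K$. The argument is effective: if $\Ric\omega_\phi\le\kappa\omega_\phi$ with $\kappa\ge1$, then $M$ is at most a fixed multiple of $\kappa^n(1+\cI(\omega,\omega_\phi))$. An example shows that this is the optimal order in both $\kappa$ and $\cI$.

What we contribute is the direct proof of \eqref{introlog} and its use here. The ingredients have a history. The bounds for the volume form and the Laplacian follow \cite{Yau,CH,CDH}. The idea of using an exponential Laplacian bound to control $\phi$ on a small ball around its minimum comes from Yau's original $C^0$ estimate \cite{Yau}. Our integration by parts is the smooth case of the Bedford--Taylor comparison principle \cite{BT}. Comparison with a logarithmic pole is the usual reason why finite energy excludes Lelong numbers \cite[Corollary 1.8]{GZ}, and \eqref{introlog} can be read as a quantitative form of that fact. It is also an analogue of the Brezis--Gallou\"et inequality \cite{BG}, and is related to the Moser--Trudinger inequalities of \cite{BB,DGL}, which we do not need. The passage from (i) to (ii) is standard, and we follow \cite[Lemma 1]{TW}.

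\section{The compactness theorem}

Let $\Delta=\tr_\omega\ddb$ and $\Delta_\phi=\tr_{\omega_\phi}\ddb$. Put $V=\int_X\omega^n$ and $\bar u=V^{-1}\int_Xu\,\omega^n$. We recall two classical facts. By Green's formula there is $G=G(X,\omega)$ such that, for smooth $u$ and any constant $a\ge0$,
\begin{equation}\label{green}
\Delta u\ge-a\quad\Longrightarrow\quad\sup_Xu\le\bar u+Ga .
\end{equation}
The Aubin--Yau inequality (\cite{Au,Yau}; see \cite[Chapter 3]{Sz} for this form) says that every $\phi\in\cH$ satisfies
\begin{equation}\label{AY}
\Delta_\phi\log\tr_\omega\omega_\phi\ge-\frac{\tr_\omega\Ric\omega_\phi}{\tr_\omega\omega_\phi}-b\,\tr_{\omega_\phi}\omega ,
\end{equation}
where $-b\le0$ is a lower bound for the bisectional curvature of $\omega$.

We begin with the inequality announced in the introduction.

\begin{proposition}\label{log}
There is $\eps_0=\eps_0(X,\omega)>0$ with the following property. If $\phi\in\cH$, $\phi\le0$ and $\omega_\phi\le K\omega$ for a constant $K\ge4$, then
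\[
\|\phi\|_{C^0}\le 1+\eps\log K+\eps^{-n}\int_X(-\phi)\,\omega_\phi^n,\qquad 0<\eps\le\eps_0 .
\]
\end{proposition}

\begin{proof}
Let $M=\|\phi\|_{C^0}$. Choose a holomorphic chart $z$ onto the unit ball, centered at a minimum point of $\phi$, in which $\lambda\beta\le\omega\le\beta$, where $\beta=\ddb|z|^2$. Translating and dilating the charts of a finite atlas, we can do this with $\lambda>0$ depending only on $(X,\omega)$. Set $r=K^{-1/2}\le1/2$, and let $\mu$ be Lebesgue measure on $B=\{|z|<r\}$, normalized to have mass one. Since $\ddb\phi\le K\beta$, the function $\phi-K|z|^2$ is superharmonic. The mean value inequality gives
\begin{equation}\label{mean}
\int_B\phi\,d\mu\le\phi(0)+Kr^2=-M+1 .
\end{equation}

Fix a smooth cutoff $0\le\chi\le1$ that equals $1$ for $|z|\le1/2$ and vanishes for $|z|\ge3/4$. Define
\begin{equation}\label{psi}
\psi=\eps\,\chi\log(|z|^2+r^2),
\end{equation}
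extended by zero to $X$. Then $\psi\le0$. For $|z|\le1/2$ we have $\ddb\psi\ge\eps r^2(|z|^2+r^2)^{-2}\beta$. For $|z|\ge1/2$ the second derivatives of $\psi$ are $O(\eps)$, uniformly in $r$. Hence $\psi\in\cH$ for all $\eps\le\eps_0(X,\omega)$. As $\int_B\beta^n=(2\pi r^2)^n$, on $B$ we have
\begin{equation}\label{onB}
\psi\ge-\eps\log K,\qquad
\omega_\psi^n\ge\Big(\frac{\eps}{4r^2}\Big)^n\beta^n\ge\eps^n\,d\mu .
\end{equation}

Let $u=\psi-\phi$ and $T=\sum_{j=0}^{n-1}\omega_\phi^j\wedge\omega_\psi^{n-1-j}$, so that $\omega_\psi^n-\omega_\phi^n=\ddb u\wedge T$. The function $u_+=\max(u,0)$ is Lipschitz, and integration by parts yields
\[
\int_Xu_+\,(\omega_\phi^n-\omega_\psi^n)=\int_{\{u>0\}}i\partial u\wedge\bar\partial u\wedge T\ge0 .
\]
Since $u_+\le-\phi$, it follows from \eqref{mean} and \eqref{onB} that
\[
\int_X(-\phi)\,\omega_\phi^n\ \ge\ \int_Xu_+\,\omega_\psi^n\ \ge\ \eps^n\int_B(\psi-\phi)\,d\mu\ \ge\ \eps^n(M-1-\eps\log K). \qedhere
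\]
\end{proof}

We can now prove an effective form of Theorem \ref{intro}(i).

\begin{theorem}\label{main}
There is $A_0=A_0(X,\omega)$ such that, if $\phi\in\cH$, $\sup_X\phi=0$ and $\Ric\omega_\phi\le\kappa\omega_\phi$ for a constant $\kappa\ge1$, then
\[
\|\phi\|_{C^0}\le A_0\kappa^n\big(1+\cI(\omega,\omega_\phi)\big),\qquad
\omega_\phi\le e^{A_0\kappa^{n+1}(1+\cI(\omega,\omega_\phi))}\,\omega .
\]
\end{theorem}

\begin{proof}
Write $M=\|\phi\|_{C^0}$, $F=\log(\omega_\phi^n/\omega^n)$, $\tau=\tr_\omega\omega_\phi=n+\Delta\phi$ and $S=\sup_X|\tr_\omega\Ric\omega|$. We have
\begin{equation}\label{F}
\Delta F=\tr_\omega\Ric\omega-\tr_\omega\Ric\omega_\phi ,
\end{equation}
so $\Delta(F+\kappa\phi)\ge-S-n\kappa$. Also $\bar\phi\le0$, and $\bar F\le0$ by Jensen's inequality. Thus \eqref{green} gives
\[
F\le\kappa M+G(S+n\kappa).
\]

Since $\Delta_\phi\phi=n-\tr_{\omega_\phi}\omega$, inequality \eqref{AY} implies
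\[
\Delta_\phi\big(\log\tau-(b+1)\phi\big)\ge\tr_{\omega_\phi}\omega-L,\qquad L:=\kappa+n(b+1).
\]
At a maximum point $q$ of $\log\tau-(b+1)\phi$, the eigenvalues of $\omega_\phi$ with respect to $\omega$ are therefore at least $1/L$. Their product is $e^{F(q)}$, so $\tau(q)\le nL^{n-1}e^{F(q)}$. Hence, everywhere on $X$,
\begin{equation}\label{C2}
\log\tau\le\log(nL^{n-1})+F(q)+(b+1)M\le A\kappa(1+M),
\end{equation}
where $A$ depends only on $(X,\omega)$. We may assume $A\ge\max(2,1/\eps_0)$.

Applying \eqref{green} to $\phi$, which satisfies $\Delta\phi\ge-n$ and $\sup_X\phi=0$, we find
\[
\int_X(-\phi)\,\omega_\phi^n=\cI(\omega,\omega_\phi)-V\bar\phi\le\cI(\omega,\omega_\phi)+nGV .
\]
By \eqref{C2}, Proposition \ref{log} applies with $K=e^{A\kappa(1+M)}$ and $\eps=1/(2A\kappa)$. It gives
\[
M\le1+\tfrac12(1+M)+(2A\kappa)^n\big(\cI(\omega,\omega_\phi)+nGV\big).
\]
Absorbing $M/2$ on the left proves the first estimate. The second then follows from \eqref{C2}.
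\end{proof}

Take $\kappa=\max(C,1)$. Then $\phi$ and $\Delta\phi$ are uniformly bounded, so the $W^{2,p}$ estimate for $\Delta$ and the Sobolev embedding \cite{GT} bound $\|\phi\|_{C^{1,\alpha}}$. This completes the proof of Theorem \ref{intro}(i).

\medskip

Although it is not needed for the proof, we note that the function \eqref{psi} also shows that the $C^0$ estimate has the right order. Let $X$ be a flat torus containing the unit ball, with $\omega=\beta$, and put $s=|z|^2+r^2$. For $|z|\le1/2$,
\[
\frac{\omega_\psi^n}{\omega^n}=\frac{(s+\eps)^{n-1}(s^2+\eps r^2)}{s^{n+1}}=\frac{\eps^nr^2}{s^{n+1}}+O(s^{1-n}).
\]
Both $\log(s+\eps)$ and $\log(s^2+\eps r^2)$ are plurisubharmonic. So in this region $\Ric\omega_\psi\le(n+1)\,\ddb\log s\le\kappa\omega_\psi$, with $\kappa=(n+1)/\eps$. For small $\eps$ the same bound holds on the rest of $X$, where $\omega_\psi$ is $C^2$-close to $\omega$ uniformly in $r$. Now $\int_{\mathbb C^n}r^2s^{-n-1}\beta^n=(2\pi)^n$, and $s^{1-n}|\log s|$ is integrable on $\{|z|\le 1/2\}$ uniformly in $r$. Therefore, as $r\to0$,
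\[
\cI(\omega,\omega_\psi)\le\int_X(-\psi)\,\omega_\psi^n\le\Big(\frac{2\pi(n+1)}{\kappa}\Big)^n\|\psi\|_{C^0}+O(1),
\qquad \|\psi\|_{C^0}=\eps\log r^{-2}\to\infty .
\]
So neither the power $\kappa^n$ nor the linear growth in $\cI$ can be lowered in general.

\medskip

A lower Ricci bound now gives the remaining part of Theorem \ref{intro} by standard regularity theory.

\begin{corollary}\label{cor}
Suppose that $\phi\in\cH$, $\sup_X\phi=0$, $\cI(\omega,\omega_\phi)\le C$ and $-C\omega_\phi\le\Ric\omega_\phi\le C\omega_\phi$. Then $D^{-1}\omega\le\omega_\phi\le D\omega$ with $D=D(X,\omega,C)$, and $\|\phi\|_{C^{3,\alpha}}\le D'(X,\omega,C,\alpha)$ for each $\alpha\in(0,1)$.
\end{corollary}

\begin{proof}
Theorem \ref{main} bounds $\|\phi\|_{C^0}$ and gives $\omega_\phi\le D_1\omega$. By \eqref{F}, $|\Delta F|\le a:=S+nCD_1$. Applying \eqref{green} to $\pm F$ gives $|F-\bar F|\le Ga$. Since $\int_Xe^F\omega^n=V$, the function $F$ vanishes somewhere, so $|F|\le2Ga$. The eigenvalues of $\omega_\phi$ with respect to $\omega$ are at most $D_1$ and have product $e^F$. Hence $\omega_\phi\ge e^{-2Ga}D_1^{1-n}\omega$. The bounds on $F$ and $\Delta F$ also control $\|F\|_{C^{1,\alpha}}$ for every $\alpha\in(0,1)$.

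We use the complex Evans--Krylov estimate in the following form \cite[Theorem 1.1]{Wa}. Let $v$ be smooth and plurisubharmonic on the unit ball, with $f=\det(v_{j\bar k})>0$. Suppose that $|v|$, $\sum_jv_{j\bar j}$, $1/f$ and $\|f\|_{C^1}$ are at most $\Lambda$. Then $\|v\|_{C^{2,\gamma}(\{|z|\le1/2\})}\le\Lambda'$, where $\gamma\in(0,1)$ and $\Lambda'$ depend only on $n$ and $\Lambda$.

On each ball of a fixed finite atlas, write $\omega=\ddb\rho$ and apply this to $v=\rho+\phi$, for which $f=e^F\det(\rho_{j\bar k})$. Differentiating $\log\det(v_{j\bar k})=\log f$ in a real coordinate direction $x$ gives
\[
v^{j\bar k}(\partial_xv)_{j\bar k}=\partial_x\log f .
\]
This equation is uniformly elliptic. Its coefficients are bounded in $C^\gamma$, and its right side is bounded in $C^\alpha$ for every $\alpha\in(0,1)$. The interior Schauder estimate \cite[Theorem 6.2]{GT} bounds $v$ in $C^{3,\gamma}$ on smaller balls. The coefficients are then uniformly Lipschitz, and a second application gives the $C^{3,\alpha}$ bound.
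\end{proof}

\end{document}
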